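\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CqK}{\mathcal{C}_q(K)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[The quantum Haar integral]
{The Quantum Haar Integral and Cyclicity of the Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Reshetikhin and Yakimov which
writes the Haar integral on the quantized function algebra of a simply
connected compact simple Lie group as an average of weighted traces over
the maximal torus. Invariance is deduced from one $q$-commutation
relation and the cyclicity of the trace. The argument works with a single
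reduced decomposition of the longest Weyl group element and treats all
ranks at once. It uses neither Soibelman's theorem on irreducible
representations nor the formula for $SU_2$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $K$ be a simply connected compact simple Lie group with complexified
Lie algebra $\g$, and let $q>1$. A reduced decomposition of the longest
element $w_\circ$ of the Weyl group and a point $t$ of the maximal torus
determine a $*$-representation $\pi_{w_\circ,t}$ of the quantized function
algebra $\Cset_q[K]$. Reshetikhin and Yakimov \cite[Theorem~5.2]{RY}
proved that the Haar integral of an element $c$ is an explicit multiple
of the average over $t$ of $\tr\pi_{w_\circ,t}(aa^*c)$. Here
$a=a_{\rho,w_\circ}$ is the matrix coefficient joining the highest and
lowest weight spaces of the simple $U_q\g$-module with highest weight
$\rho$. For $K=SU_2$ the formula is due to Vaksman and Soibelman
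\cite{VS}.

The proof in \cite{RY} is a reduction to $SU_2$. For each simple
reflection it passes to a reduced decomposition of $w_\circ$ ending in
that reflection. It then treats the last tensor factor by comparison with
the known values of the Haar integral on the monomials of $\Cset_q[SU_2]$.
The change of decomposition rests on Soibelman's theorem \cite{Soi,KS}
that all reduced decompositions give equivalent representations, which
belongs to his classification of the irreducible $*$-representations of
$\Cset_q[K]$. Tomatsu \cite[Section~3]{To} later computed the density of
the Haar state from its modular group, after proving that the von Neumann
algebra of the quantum flag manifold is a type I factor. For $SU_2$ and
for quantum spheres there are direct computations based on the modular
automorphism \cite[Appendix~1]{Wo}, \cite{MK}.

The proof given here never changes the reduced decomposition. The element
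$a$ commutes up to a power of $q$ with every homogeneous $c\in\Cset_q[K]$.
Applying a Chevalley generator $X_i^-$ to this relation expresses
$a\,(X_i^-.c)$ as a $q$-commutator of $X_i^-.a$ and $c$. For the weights
which survive the integration over the torus, the functional
$\tr\pi_{w_\circ,t}(a^*\,\cdot\,)$ kills this $q$-commutator by
cyclicity. That is the whole proof of invariance. It replaces both
Soibelman's theorem and the rank one formula. Irreducibility of
$\pi_{w_\circ,t}$, the braid relations, and modular theory are not needed
either.

Several ingredients have earlier sources. The two properties of $a$ that
we use, its commutation relation and its spectrum, go back to Soibelman
\cite{Soi}; see also \cite[Propositions~4.1 and 4.3]{RY} and
\cite[Section~1.3]{DN}. They are the first steps of his classification,
so the original proof depends on them too. We prove both, by the usual
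arguments specialized to our case. The device of applying a generator to
a $q$-commutation relation appears in the work of De Commer and Neshveyev
\cite[Section~2.3]{DN}. They use it to implement the action of $U_q\g$ on
a quantum flag manifold by twisted commutators with unbounded operators.
Obtaining invariant integrals as weighted traces from such an
implementation is also a known method, used for quantum matrix balls in
\cite{SSV,KW}. Our contribution is the short route from these ideas to
the formula of \cite{RY}. The density $aa^*$ is split into its two
factors: $a$ produces the $q$-commutator, and $a^*$ makes the traces
converge. As a result nothing is inverted and all operators are bounded.

Sections~\ref{qea} and \ref{qfa} fix notation and state the textbook facts
that we assume. Section~\ref{elem} proves the two properties of $a$. The
theorem is stated and proved in Section~\ref{haar}, and the new step is
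in Section~\ref{vanishing}.

\section{Preliminaries on $U_q\g$}\label{qea}

\subsection{Root data}\label{roots}
Let $\alpha_1,\dots,\alpha_l$ be the simple roots of $\g$, and let
$s_1,\dots,s_l$ be the simple reflections in the Weyl group $W$. We write
$\Delta_+$ for the set of positive roots, $Q_+$ for its $\Nset$-span, and
$P$, $P_+$ for the sets of integral and dominant integral weights. The
invariant form is normalized so that short roots have square length $2$.
Put $\alpha_i^\vee=2\alpha_i/(\alpha_i,\alpha_i)$, let $\rho$ be the
half-sum of the positive roots, and set
\[
q_i=q^{(\alpha_i,\alpha_i)/2}=q^{(\rho,\alpha_i)}.
\]

Fix an arbitrary reduced decomposition $w_\circ=s_{i_1}\cdots s_{i_n}$ and
put
\[
w_j=s_{i_{j+1}}\cdots s_{i_n}\quad(0\le j\le n),\qquad
\beta_j=w_j^{-1}\alpha_{i_j}\quad(1\le j\le n).
\]
The list $\beta_1,\dots,\beta_n$ is an enumeration of $\Delta_+$, and
$w_\circ\rho=-\rho$; see \cite[Sections~1.7--1.8]{Hu}.

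\subsection{The algebra $U_q\g$ and its modules}\label{modules}
The algebra $U_q\g$ has commuting invertible generators $K_i$ and
generators $X_i^\pm$, which satisfy the quantum Serre relations and
\[
K_iX_j^\pm K_i^{-1}=q^{\pm(\alpha_i,\alpha_j)}X_j^\pm,\qquad
[X_i^+,X_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
It is a Hopf $*$-algebra in which the $K_i$ are selfadjoint and
group-like, and
\begin{gather}
\Delta(X_i^+)=X_i^+\otimes K_i+1\otimes X_i^+,\qquad
\Delta(X_i^-)=X_i^-\otimes 1+K_i^{-1}\otimes X_i^-,\label{coprod}\\
(X_i^+)^*=q_i^{-1}X_i^-K_i,\qquad
(X_i^-)^*=q_iK_i^{-1}X_i^+.\label{star}
\end{gather}
Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by all $X_i^+$, all
$X_i^-$, and all $K_i^{\pm1}$, respectively. For fixed $i$, let
$U_i\cong U_{q_i}\mathfrak{sl}_2$ be generated by $X_i^\pm$ and
$K_i^{\pm1}$.

All $U_q\g$-modules below are finite dimensional and of type 1. Thus
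$V=\bigoplus_{\lambda\in P}V_\lambda$, where $K_i$ acts on $V_\lambda$ by
$q^{(\lambda,\alpha_i)}$. We use the following standard facts
\cite[Section~10.1]{CP}. Every module is a direct sum of simple highest
weight modules $L(\Lambda)=U^-v_\Lambda$, $\Lambda\in P_+$. Weight
multiplicities are $W$-invariant. A nonzero $v\in V_\lambda$ with
$X_i^+v=0$ generates the simple $U_i$-module of highest weight
$m=(\lambda,\alpha_i^\vee)$, which has basis $(X_i^-)^kv$, $0\le k\le m$.

\subsection{$R$-matrix}\label{rmatrix}
For any two modules $V$, $V'$ there is a module isomorphism
\begin{equation}\label{braiding}
\check R=\sigma\circ\Psi\circ R\colon V\otimes V'\to V'\otimes V.
\end{equation}
Here $\sigma$ is the flip and $\Psi$ multiplies $V_\lambda\otimes V'_\mu$
by $q^{(\lambda,\mu)}$. The operator $R-1$ is a sum of terms
$x^+\otimes x^-$, where $x^\pm\in U^\pm$ have zero constant term. See
\cite[Theorem~8.3.9 and Section~10.1]{CP}.

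\section{Quantized function algebras}\label{qfa}

\subsection{Regular and continuous functions}
For a module $V$ and $\xi\in V^*$, $v\in V$, define the functional
$c_{\xi,v}(x)=\langle\xi,xv\rangle$ on $U_q\g$. These matrix coefficients
form the Hopf $*$-algebra $A=\Cset_q[K]$, with operations
\[
(cc')(x)=(c\otimes c')(\Delta x),\qquad
(\Delta c)(x\otimes y)=c(xy),\qquad
c^*(x)=\overline{c(S(x)^*)}.
\]
When $V=L(\Lambda)$ we write $c^\Lambda_{\xi,v}$; such elements span $A$.
The enveloping $C^*$-algebra of $A$ is denoted by $\CqK$.

For $\mu,\lambda\in P$ let $A_{\mu,\lambda}$ consist of those $c\in A$
for which
\[
c(K_ix)=q^{(\mu,\alpha_i)}c(x),\qquad c(xK_i)=q^{(\lambda,\alpha_i)}c(x)
\]
for all $i$ and $x$. It is spanned by the $c_{\xi,v}$ with
$v\in V_\lambda$ and with $\xi$ vanishing on all weight spaces other than
$V_\mu$. These subspaces grade the algebra $A$, and the involution maps
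$A_{\mu,\lambda}$ to $A_{-\mu,-\lambda}$.

The algebra $U_q\g$ acts on $A$ by $(x.c)(y)=c(yx)$, that is, by
$x.c_{\xi,v}=c_{\xi,xv}$. Hence $X_i^-$ maps $A_{\mu,\lambda}$ to
$A_{\mu,\lambda-\alpha_i}$. By \eqref{coprod} it obeys the Leibniz rule
\begin{equation}\label{leibniz}
X_i^-.(cc')=(X_i^-.c)\,c'+q^{-(\lambda,\alpha_i)}\,c\,(X_i^-.c'),
\qquad c\in A_{\mu,\lambda},\ c'\in A.
\end{equation}

\subsection{The representations $\pi_{w_\circ,t}$}\label{reps}
Let $u_1$ be a highest weight vector of the two-dimensional simple
$U_q\mathfrak{sl}_2$-module, and let $u_2=X^-u_1$. The matrix coefficients
$c_{rs}$, defined by $xu_s=\sum_r c_{rs}(x)u_r$, generate
$\Cset_q[SU_2]$. They satisfy $c_{11}^*=c_{22}$ and $c_{21}^*=-qc_{12}$.
The standard $*$-representation of $\Cset_q[SU_2]$ on $\ell^2(\Nset)$,
$\Nset=\{0,1,\dots\}$, is given by \cite{VS}
\begin{equation}\label{su2}
\begin{aligned}
c_{11}e_k&=\sqrt{1-q^{-2k}}\,e_{k-1},&\qquad c_{12}e_k&=q^{-k-1}e_k,\\
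c_{22}e_k&=\sqrt{1-q^{-2k-2}}\,e_{k+1},& c_{21}e_k&=-q^{-k}e_k.
\end{aligned}
\end{equation}
Restriction of functionals to $U_i$ is a $*$-homomorphism
$\varphi_i^*\colon A\to\Cset_{q_i}[SU_2]$. Let $\pi_{s_i}$ be its
composition with \eqref{su2}, taken with $q_i$ in place of $q$. Using the
iterated comultiplication $\Delta^{(n)}\colon A\to A^{\otimes n}$, put
\[
\pi=(\pi_{s_{i_1}}\otimes\dots\otimes\pi_{s_{i_n}})\circ\Delta^{(n)}.
\]
This is a $*$-representation of $A$ by bounded operators on
$\ell^2(\Nset)^{\otimes n}$.

For $t\in(S^1)^l$ and $\lambda\in P$ write
$t^\lambda=\prod_i t_i^{(\lambda,\alpha_i^\vee)}$. The representation
$\pi_{w_\circ,t}$ is the tensor product $\pi\otimes\chi_t$, where the
character $\chi_t$ is given by
$\chi_t(c_{\xi,v})=t^\lambda\langle\xi,v\rangle$ for $v\in V_\lambda$.
Explicitly,
\begin{equation}\label{twist}
\pi_{w_\circ,t}(c)=t^\lambda\pi(c),\qquad c\in A_{\mu,\lambda}.
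\end{equation}
It is a $*$-representation, so it extends to $\CqK$.

\section{The element $a_{\rho,w_\circ}\in\Cset_q[K]$}\label{elem}

\subsection{Definition}
For $k>0$ the element $\rho+k\beta_j$ is not a weight of $L(\rho)$.
Applying $w_j$, we see that
\begin{equation}\label{top}
w_j\rho+k\alpha_{i_j}\ \text{ is not a weight of $L(\rho)$ for $k>0$.}
\end{equation}
Starting from the highest weight vector $v_n=v_\rho$, define
\begin{equation}\label{extremal}
v_{j-1}=\frac{(-q_{i_j}X^-_{i_j})^{m_j}}{[m_j]_{q_{i_j}}!}\,v_j,
\qquad m_j=(w_j\rho,\alpha_{i_j}^\vee),\qquad j=n,\dots,1,
\end{equation}
where $[m]_q!=\prod_{k=1}^m(q^k-q^{-k})/(q-q^{-1})$. By \eqref{top} and
descending induction, $v_j$ spans $L(\rho)_{w_j\rho}$, and $v_j$,
$v_{j-1}$ are highest and lowest weight vectors of the simple
$U_{i_j}$-module $U_{i_j}v_j$. Let $\xi_j\in L(\rho)^*$ take the value $1$
on $v_j$ and vanish on all other weight spaces. Set
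\[
a=a_{\rho,w_\circ}=c^\rho_{\xi_0,v_\rho}\in A_{-\rho,\rho}.
\]

\begin{remark}\label{conventions}
In \cite{RY} the element $a$ is normalized by
$\langle\xi_0,T_{w_\circ}v_\rho\rangle=1$. This agrees with our definition,
because \eqref{extremal} says that $v_{j-1}=T_{i_j}v_j$ for Lusztig's
operators $T_i=T''_{i,1}$ \cite[5.2.1]{Lu}. For $SU_2$ it gives
$a=-q^{-1}c_{21}$.

A few powers of $q$ are misprinted in the arXiv text of \cite{RY}. The
factors $q_i^{\mp1}$ of \eqref{star} are missing, the exponent of $q_i$ in
the formula for $T_i$ has the opposite sign, and in one place $a$ is
written as $-qc_{21}$. Our conventions are the ones actually used there
for the theorem, namely in Lemma~3.2, Proposition~4.3, and Section~5.4.
\end{remark}

\subsection{Commutation relations}

\begin{lemma}\label{normal}
For $c\in A_{\mu,\lambda}$,
\[
ac=q^{(\rho,\mu+\lambda)}\,ca,\qquad a^*c=q^{(\rho,\mu+\lambda)}\,ca^*.
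\]
In particular, $aa^*=a^*a$.
\end{lemma}

\begin{proof}
We may take $c=c_{\xi,v}$, with $v\in V_\lambda$ and $\xi$ supported on
$V_\mu$. For all $i$ we have $X_i^+v_\rho=0$, and also
$\xi_0\circ X_i^+=0$ because $-\rho$ is the lowest weight. So the map
\eqref{braiding} on $L(\rho)\otimes V$ satisfies
\[
\check R(v_\rho\otimes v)=q^{(\rho,\lambda)}\,v\otimes v_\rho,\qquad
(\xi\otimes\xi_0)\circ\check R=q^{-(\rho,\mu)}\,\xi_0\otimes\xi.
\]
Pairing $\check R\,x(v_\rho\otimes v)=x\check R(v_\rho\otimes v)$,
$x\in U_q\g$, with $\xi\otimes\xi_0$ gives
$q^{-(\rho,\mu)}ac=q^{(\rho,\lambda)}ca$. For the second relation, apply
the first to $c^*\in A_{-\mu,-\lambda}$ and take adjoints.
\end{proof}

\subsection{The action of $a$ in $\ell^2(\Nset)^{\otimes n}$}

\begin{lemma}\label{spectrum}
The operator $\pi(a)$ is diagonal:
\[
\pi(a)\,e_{k_1}\otimes\dots\otimes e_{k_n}
=\prod_{j=1}^n q^{-(k_j+1)(\rho,\beta_j)}\;
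e_{k_1}\otimes\dots\otimes e_{k_n}.
\]
In particular, $\pi(a)=\pi(a^*)$ is of trace class.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{factor}
a(x_1\cdots x_n)=\prod_{j=1}^n\langle\xi_{j-1},x_jv_j\rangle
\qquad\text{for all } x_j\in U_{i_j}.
\end{equation}
The space $U^+v_{j-1}$ contains $v_j$, hence $U^+v_j$. It is
$U_{i_j}$-stable, because $X_{i_j}^-v_{j-1}=0$ and
$[X_{i_j}^-,U^+]\subset U^+U^0$. By descending induction,
$y_j=x_{j+1}\cdots x_nv_\rho$ therefore lies in $U^+v_j$. Thus every
weight occurring in $y_j-\langle\xi_j,y_j\rangle v_j$ has the form
$w_j\rho+\gamma$ with $0\ne\gamma\in Q_+$. By \eqref{top}, $\gamma$ is not
a multiple of $\alpha_{i_j}$. So $x_j$, which shifts weights by multiples
of $\alpha_{i_j}$, cannot move this weight to
$w_{j-1}\rho=w_j\rho-m_j\alpha_{i_j}$. Hence
\[
\langle\xi_{j-1},y_{j-1}\rangle
=\langle\xi_{j-1},x_jv_j\rangle\,\langle\xi_j,y_j\rangle,
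\]
and \eqref{factor} follows.

Next we identify the $j$th factor. Write $i=i_j$ and $m=m_j$. The
$U_i$-module $U_iv_j$ embeds in $(\Cset^2)^{\otimes m}$ by
$v_j\mapsto u_1^{\otimes m}$. Summing over the orders in which the $m$
tensor factors can be lowered, we get from \eqref{coprod}
\[
(X_i^-)^m u_1^{\otimes m}
=\sum_{p\in S_m}q_i^{\binom m2-2\,\mathrm{inv}(p)}\,u_2^{\otimes m}
=[m]_{q_i}!\;u_2^{\otimes m}.
\]
So $v_{j-1}\mapsto(-q_i)^mu_2^{\otimes m}$, and the functional
$x\mapsto\langle\xi_{j-1},xv_j\rangle$ on $U_i$ is $(-q_i^{-1}c_{21})^m$.
Now \eqref{factor} reads
\[
(\varphi_{i_1}^*\otimes\dots\otimes\varphi_{i_n}^*)\Delta^{(n)}(a)
=\bigotimes_{j=1}^n(-q_{i_j}^{-1}c_{21})^{m_j}.
\]
The lemma follows from \eqref{su2}, since
$q_{i_j}^{m_j}=q^{(\rho,\beta_j)}>1$.
\end{proof}

\section{The trace formula for the Haar integral}\label{haar}

\subsection{Definition}
The Haar integral is the unique bi-invariant state $H$ on $\CqK$; see
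\cite{Wo} and \cite[Section~13.3]{CP}. We use only that $H$ is continuous,
that $H(1)=1$, and that $(\id\otimes H)\Delta(c)=H(c)1$ for $c\in A$.
Evaluated at $x\in U_q\g$, the last identity becomes
$H(x.c)=\epsilon(x)H(c)$. So $v\mapsto H(c^\Lambda_{\xi,v})$ is a
homomorphism from $L(\Lambda)$ to the trivial module, and
\begin{equation}\label{schur}
H(c^\Lambda_{\xi,v})=0\qquad\text{for }\Lambda\ne0.
\end{equation}

\subsection{Statement of the theorem}

\begin{theorem}[Reshetikhin--Yakimov]\label{main}
Let $q>1$, and form $\pi_{w_\circ,t}$ from any reduced decomposition of
$w_\circ$. Then for every $c\in\CqK$,
\begin{equation}\label{formula}
H(c)=\Bigl(\,\prod_{\beta\in\Delta_+}\bigl(q^{(2\rho,\beta)}-1\bigr)\Bigr)
\int_{(S^1)^l}\tr\pi_{w_\circ,t}
\bigl(a_{\rho,w_\circ}a_{\rho,w_\circ}^*\,c\bigr)\,dt,
\end{equation}
where $dt$ is the invariant probability measure on $(S^1)^l$.
\end{theorem}

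Denote the integral in \eqref{formula}, without the constant, by
$\wt H(c)$. Since $aa^*\in A_{0,0}$, we have
$\pi_{w_\circ,t}(aa^*)=\pi(aa^*)$. This operator is positive, and it is of
trace class by Lemma~\ref{spectrum}. The integrand is therefore bounded
by $\|c\|\tr\pi(aa^*)$. By \eqref{twist} it is a trigonometric polynomial
in $t$ when $c\in A$, and so it is continuous for every $c\in\CqK$. Thus
$\wt H$ is a bounded functional on $\CqK$, and
\begin{equation}\label{average}
\wt H(c)=\delta_{\lambda,0}\,\tr\pi(a^*ac),\qquad c\in A_{\mu,\lambda}.
\end{equation}
As $A$ is dense in $\CqK$, by \eqref{schur} it suffices to prove that
\begin{equation}\label{zero}
\wt H(c^\Lambda_{\xi,v})=0\qquad\text{for }\Lambda\ne0
\end{equation}
and to verify \eqref{formula} for $c=1$.

\subsection{Proof of \eqref{zero}: cyclicity of the trace}\label{vanishing}
By \eqref{average} we may assume that $v$ has weight $0$. Since
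$\Lambda\ne0$ and $L(\Lambda)=U^-v_\Lambda$, we have
$L(\Lambda)_0=\sum_iX_i^-L(\Lambda)_{\alpha_i}$. So it is enough to show
that $\wt H(f)=0$ for
\[
f=X_i^-.c\in A_{\mu,0},\qquad c\in A_{\mu,\alpha_i}.
\]

Put $b=X_i^-.a\in A_{-\rho,\rho-\alpha_i}$ and
$z=q^{(\rho,\mu+\alpha_i)}$. Lemma~\ref{normal} gives $ac=z\,ca$ and
$q_i\,af=z\,fa$. Apply $X_i^-$ to the first relation. By \eqref{leibniz},
\[
bc+q_i^{-1}af=z\,fa+zq_i^{-2}\,cb.
\]
The second relation turns this into
\begin{equation}\label{key}
(q_i-q_i^{-1})\,af=bc-zq_i^{-2}\,cb.
\end{equation}

Define $\tau(y)=\tr\pi(a^*y)$ for $y\in A$. Lemma~\ref{normal} also gives
$a^*b=q_i^{-1}ba^*$ and $a^*c=z\,ca^*$. The operator $\pi(a^*)$ is of
trace class and $\pi(b)$, $\pi(c)$ are bounded, so cyclicity of the trace
yields $\tau(bc)=q_i^{-1}\tau(cb)$ and $\tau(cb)=z\,\tau(bc)$. Using these
two identities alternately,
\[
\tau(bc)=q_i^{-1}\tau(cb)=zq_i^{-1}\tau(bc)=zq_i^{-2}\tau(cb).
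\]
Hence $\tau$ vanishes on the right side of \eqref{key}. Since
$q_i\ne q_i^{-1}$, we conclude that $\wt H(f)=\tau(af)=0$.

\subsection{The normalization}
By Lemma~\ref{spectrum}, and because the $\beta_j$ enumerate $\Delta_+$,
\[
\wt H(1)=\tr\pi(aa^*)
=\prod_{j=1}^n\,\sum_{k=0}^\infty q^{-2(k+1)(\rho,\beta_j)}
=\prod_{\beta\in\Delta_+}\frac{1}{q^{(2\rho,\beta)}-1}.
\]
This is \eqref{formula} for $c=1$, and Theorem~\ref{main} is proved.
\qed

\begin{remark}
Section~\ref{vanishing} makes no use of the tensor product structure of
$\pi$. The same argument therefore shows that
\[
\int_{(S^1)^l}\tr\bigl((\eta\otimes\chi_t)(aa^*c)\bigr)\,dt
=H(c)\,\tr\eta(aa^*),\qquad c\in\CqK,
\]
for every $*$-representation $\eta$ in which $\eta(a)$ is of trace class.
In this form the formula is also independent of the normalization of $a$.
\end{remark}

\end{document}
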